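\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem,hyperref}
\setlist[enumerate]{label=(\roman*)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathscr{P}}
\newcommand{\Rem}{\mathcal{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Beta-expansions in arbitrary bases]{Beta-expansions in arbitrary bases and the exact range of two term asymptotics for their transfer operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\W$ be the transfer operator of the map $x\mapsto\beta x-\lfloor\beta x\rfloor$ on $[0,1]$. Cornean, Herbst and S{\o}rensen \cite{CHS} obtained the formula
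\[
\W^rF=u\int_0^1F\dd x+\beta^{-r}\big(F(1)-F(0)\big)v+o(\beta^{-r})
\]
in $L^\infty$ for sufficiently smooth $F$. They assume that the $\beta$-expansion of $1$ is finite and that all roots of the Parry polynomial except $\beta$ lie in the open unit disk.

We decide for every base whether this formula is true. It holds if and only if the expansion of $1$ is finite or eventually periodic and the same root condition is satisfied. It then holds for all absolutely continuous $F$, in the norm of $BV$. For all other bases even the bound $\W^rF=u\int_0^1F\dd x+\mathcal O(\beta^{-r})$ fails for some $F\in C^1$. When the formula holds, we find the exact order of the error on $C^s$ for every $s\geq0$.

If the expansion of $1$ is not eventually periodic, adding finitely many terms cannot repair the formula. Outside a set of bases of Hausdorff dimension zero, the error of every finite expansion is exponentially larger than $\beta^{-r}$ for infinitely many $r$.
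\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The setting}

Throughout, $\beta>1$ is not an integer. Integer bases are classical: there the Euler--Maclaurin formula gives a complete expansion, see \cite[Section 1.1]{CS}. Put $T(x)=\beta x-\lfloor\beta x\rfloor$ on $[0,1]$ and
\[
b_j=T^j(1),\qquad a_j=\lfloor\beta b_j\rfloor,\qquad j\geq0.
\]
Thus $b_0=1$, $b_{j+1}=\beta b_j-a_j\in[0,1)$ and $b_j=\sum_{k\geq0}a_{j+k}\beta^{-k-1}$. The transfer operator is
\[
(\W f)(x)=\beta^{-1}\sum_{k=0}^{a_0}f\Big(\frac{x+k}{\beta}\Big),
\]
where $f$ is extended by zero outside $[0,1]$. Integrals without limits are taken over $[0,1]$ with respect to Lebesgue measure. We have
\begin{equation}\label{dual}
\int(\W f)\,g=\int f\,(g\circ T),\qquad f\in L^1,\ g\in L^\infty.
\end{equation}
The operator $\W$ is positive, preserves integrals and is a contraction on $L^1$.

It is convenient to write $L=\beta\W$ and $\chi_t=\chi_{[0,t]}$. Directly from the definition,
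\begin{equation}\label{Lchi}
L\chi_t=\lfloor\beta t\rfloor+\chi_{T(t)}\quad\text{a.e.},\qquad 0\leq t\leq1.
\end{equation}
It follows that Parry's density \cite{Pa}
\[
u=C_0\sum_{j\geq0}\beta^{-j}\chi_{b_j}\geq C_0>0,\qquad\int u=1,
\]
satisfies $\W u=u$. Induction in \eqref{Lchi} also gives
\begin{equation}\label{renewal}
L^r1=\sum_{j=0}^rN_{r-j}\,\chi_{b_j},\qquad\sum_{r\geq0}N_rz^r=\frac1{\phi_\beta(z)},\qquad\phi_\beta(z):=1-\sum_{j\geq0}a_jz^{j+1}.
\end{equation}
The $N_r$ are integers, and $N_r=(L^r1)(1-)$ is the left limit at $1$.

The norm of $BV$ is the sum of the $L^\infty$ norm and the essential variation. For non-integer $s$, the space $C^s=C^s([0,1])$ is the H\"older space. The letters $c,C$ denote positive constants independent of $r$, and $\asymp$ means comparable up to such constants.

For $f\in L^1$ define
\[
\mu(f)=\int tf(t)\dd t,\qquad Jf=\int f(t)\,(t-\chi_t)\dd t,\qquad h=L1-\beta=\chi_{b_1}-b_1.
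\]
Then $Jf$ is the primitive of $f$ with integral zero, $(Jf)(1)=\mu(f)$, and $\|Jf\|_{BV}\leq2\|f\|_{L^1}$. Every absolutely continuous $F$ equals $\int F+JF'$. Also $h=(L-\beta)(1-u)$.

\begin{lemma}\label{lem:key}
For $f\in L^1$ and $r\geq0$ we have
\begin{equation}\label{key}
L^rJf=J\W^rf+\sum_{k=0}^{r-1}\mu(\W^kf)\,L^{r-1-k}h.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{Lchi}, $L(t-\chi_t)=th+\big(T(t)-\chi_{T(t)}\big)$. Multiply by $f(t)$, integrate in $t$ and use \eqref{dual}. This gives $LJf=J\W f+\mu(f)h$, which we iterate.
\end{proof}

Commuting a transfer operator with differentiation is the guiding idea of \cite{BKL}. Lemma \ref{lem:key} is an integrated form of it which retains the boundary term. That term also occurs in the variation estimates of \cite{CHS}.

\subsection{Parry numbers and Parry--Pisot bases}

One calls $\beta$ a \emph{Parry number} if the set $\{b_j\}$ is finite. In that case let $b_0,\dots,b_{n-1}$ be its distinct non-zero elements; here $n\geq2$. Either $b_n=0$, and the expansion of $1$ is finite, or $b_n=b_m$ for a unique $1\leq m<n$, and the expansion is eventually periodic. With $p_j(z)=z^j-a_0z^{j-1}-\dots-a_{j-1}$, the \emph{Parry polynomial} is $p=p_n$ in the first case and $p=p_n-p_m$ in the second.

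\begin{definition}
The base $\beta$ is \emph{Parry--Pisot} if it is a Parry number and all roots of $p(z)/(z-\beta)$ lie in the open unit disk. We then denote by $\lambda_*$ the largest modulus of these roots, and define $\sigma>1$ by $\lambda_*/\beta=\beta^{-\sigma}$.
\end{definition}

For finite expansions this is the condition of \cite{CHS}. The same class of bases appears in work on discrepancy \cite{Ni} and on $\beta$-integers \cite{BGP}.

\begin{lemma}\label{lem:V}
Let $\beta$ be a Parry number, let $V$ be the span of $\chi_{b_0},\dots,\chi_{b_{n-1}}$, and let $V_0=\{w\in V:\int w=0\}$.
\begin{enumerate}
\item $L$ is an invertible map of $V$, and of $V_0$, onto itself. On $V_0$ its characteristic polynomial is $p(z)/(z-\beta)$, and both $h$ and $1-u$ are cyclic vectors.
\item If $\beta$ is Parry--Pisot, then $p$ has simple roots and $\sigma\leq2$. Equality holds exactly when $p(z)=z^2-az-1$ with $a\geq1$ or $p(z)=z^2-az+1$ with $a\geq3$.
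\end{enumerate}
\end{lemma}

This lemma is proved in Appendix \ref{app:V}.

\subsection{Three examples}\label{sec:ex}

\begin{enumerate}
\item If $\beta^2=a\beta+1$ with an integer $a\geq1$, then $b_1=1/\beta$ and $b_2=0$. The base is Parry--Pisot, and the second root of $p(z)=z^2-az-1$ is $-1/\beta$.
\item If $\beta^2=a\beta-1$ with an integer $a\geq3$, then $b_1=b_2=1-1/\beta$, so the expansion of $1$ is infinite. The base is Parry--Pisot, and the second root of $p(z)=z^2-az+1$ is $1/\beta$.
\item The smallest Pisot number has $p(z)=(z^3-z-1)(z^2-z+1)$ and is not Parry--Pisot, see \cite{CHS}. A base such as $3/2$, which is not an algebraic integer, is not even a Parry number.
\end{enumerate}

\section{The Main Results}

\subsection{The bases for which two term asymptotics hold}

\begin{theorem}\label{thm:main}
The following statements are equivalent.
\begin{enumerate}
\item $\beta$ is Parry--Pisot.
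\item There is $v\in BV$ such that, for every absolutely continuous $F$,
\[
\Big\|\W^rF-u\int F-\beta^{-r}\big(F(1)-F(0)\big)v\Big\|_{BV}=o(\beta^{-r}).
\]
\item $\|\W^r1-u\|_{L^\infty}=o(\beta^{-r})$.
\item $\|\W^rF-u\int F\|_{L^\infty}=\mathcal O(\beta^{-r})$ for every $F\in C^1$.
\item $\int F\,(g\circ T^r)-\int F\int gu=\mathcal O(\beta^{-r})$ for every absolutely continuous $F$ and every polynomial $g$.
\item $\sum_{r\geq0}\beta^r\big|\int g\circ T^r-\int gu\big|<\infty$ for every polynomial $g$.
\end{enumerate}
When they hold, $v$ is piecewise affine, $\W v=\beta^{-1}v$, and
\begin{equation}\label{v}
v=Ju+\mu(u)\sum_{k\geq0}L^kh.
\end{equation}
\end{theorem}

The proof is given in Section \ref{pf:main}.

\begin{remark}
Theorem 2.1 of \cite{CHS}, which extends the quadratic case of \cite{CS}, gives the formula in (ii) in $L^\infty$. It assumes (i), a finite expansion of $1$, and $F\in C^N$ with $N$ large; its function $v_1$ is $4v$. Eventually periodic expansions are left open in \cite{CHS}, and infinite expansions in general are left open in \cite{CS}. Parts (iv) and (v) also give a converse to the $\mathcal O(\beta^{-r})$ bound on $BV$ in \cite[Section 2.4]{CHS}.
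\end{remark}

\begin{remark}
For a Parry number, $T$ is a piecewise affine Markov map. For such maps, expansions of arbitrary order for smooth functions are known; see \cite[Section 2]{BKL} and the references there. For a Parry--Pisot base and $F\in C^2$, that theory already yields two term asymptotics, with the exponent $\sigma$ up to an arbitrarily small loss. The new points here are the necessity of (i) among all real bases, the absolutely continuous endpoint, and the exact orders in the next theorem.
\end{remark}

\subsection{The exact order of the error}

For a Parry--Pisot base, write
\[
\Rem_rF=\W^rF-u\int F-\beta^{-r}\big(F(1)-F(0)\big)v.
\]

\begin{theorem}\label{thm:order}
Let $\beta$ be Parry--Pisot and $s\geq0$. Put
\[
\theta_r=\begin{cases}
r&\text{if $s=\sigma<2$, or if $s\geq2$ and $\beta^2=a\beta-1$ with an integer $a\geq4$},\\
\sqrt r&\text{if $s=2$, and $\beta^2=3\beta-1$ or $\beta^2=a\beta+1$ with an integer $a\geq1$},\\
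1&\text{in all other cases}.
\end{cases}
\]
Let $X$ be any Lebesgue space between $L^1$ and $L^\infty$; if $s\geq1$ we also allow $X=BV$. Then
\[
\sup_{\|F\|_{C^s}\leq1}\|\Rem_rF\|_X\asymp\theta_r\,\beta^{-r\min\{s,\sigma\}},\qquad r\geq1.
\]
\end{theorem}

See Section \ref{pf:order} for the proof.

\begin{remark}
The error in \cite[Theorem 2.1]{CHS} is $C\|F\|_{C^N}\beta^{-(1+\varepsilon)r}$ for some $\varepsilon>0$ and $N\geq N_0$. By Theorem \ref{thm:order}, the least possible $N_0$ is $2$, and the supremum of the possible $\varepsilon$ is $\sigma-1$. If $\beta^2=a_0\beta+a_1$ with $a_0\geq a_1\geq1$, then $\sigma-1=1-\ln a_1/\ln\beta$. This is the threshold conjectured in \cite[Section 1.2]{CS}, and it is attained on $C^3$. The conjecture made there that $N>2$ suffices when $a_1=1$ follows as well. By uniform boundedness, two term asymptotics fail on $C^s$ for every $s<1$.
\end{remark}

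\subsection{Bases which are not Parry numbers}

An \emph{exponential polynomial} is a sequence $E(r)=\sum_ir^{k_i}\zeta_i^rw_i$, where the sum is finite, the $k_i\geq0$ are integers and the $\zeta_i$ are non-zero complex numbers. The coefficients $w_i$ are numbers or functions.

\begin{theorem}\label{thm:nonparry}
\begin{enumerate}
\item Suppose that $\beta$ is not a Parry number. Let $F$ be absolutely continuous with $\int F\neq0$, and let $W\subset L^\infty$ be a finite dimensional subspace. Then
\[
\limsup_{r\to\infty}\beta^r\operatorname{dist}_{L^\infty}(\W^rF,W)>0.
\]
\item $\beta$ is a Parry number if and only if there is a scalar exponential polynomial $E$ with
\[
\sum_{r\geq0}\beta^r\Big|\int T^r(x)\dd x-E(r)\Big|<\infty.
\]
\end{enumerate}
\end{theorem}

This theorem is proved in Section \ref{pf:nonparry}.

\begin{remark}
Butterley, Canestrari and Jain \cite[Theorem 1]{BCJ} showed that, for a non-Parry base, the essential spectral radius of $\W$ is at least $\beta^{-1}$ on Banach spaces whose norm dominates the $L^\infty$ norm. Part (i) uses their idea of following the jumps. They suspect that the domination hypothesis can be removed.

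For the present maps, part (ii) allows it to be replaced by the continuity of the single functional $\mu$. Indeed, suppose that $\W$ and $\mu$ are bounded on a Banach space containing $1$, and that the essential spectral radius is less than $\beta^{-1}$. Then $\int T^r(x)\dd x=\mu(\W^r1)$ has an expansion as in (ii).

The proof of (ii) uses limits of shifted sequences, in the spirit of the proof of Szeg\H{o}'s natural boundary theorem in \cite{BS}.
\end{remark}

\subsection{The size of the error for a typical base}

The eigenvalues of $\W$ on $BV$ outside the disk $|\zeta|\leq\beta^{-1}$ are the numbers $1/(\beta z)$, where $z$ is a zero of $\phi_\beta$ in the open unit disk; see \cite[Section 2.3]{Su}. Let $\mathcal E$ be the set of bases for which there are only finitely many such zeros.

\begin{theorem}\label{thm:thin}
\begin{enumerate}
\item $\mathcal E$ is a countable union of sets, each of which can be covered by $\exp\big(C(\ln\ln\delta^{-1})^4\big)$ intervals of length $\delta$ for all small $\delta$. Here $C$ depends on the set. In particular, $\mathcal E$ has Hausdorff dimension zero.
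\item If $\beta\notin\mathcal E$, then for every exponential polynomial $E$ with coefficients in $L^1$,
\[
\limsup_{r\to\infty}\|\W^r1-E(r)\|_{L^1}^{1/r}>\beta^{-1}.
\]
\end{enumerate}
\end{theorem}

The proof can be found in Section \ref{pf:thin}.

\begin{remark}
Flatto, Lagarias and Poonen \cite{FLP} proved that the bases for which $\phi_\beta$ has only one zero in the unit disk form a closed, totally disconnected set. Suzuki \cite[Section 2]{Su} proved that, for each $N$, the bases with at least $N$ zeros form an open dense set. We know of no earlier bound for the dimension.

We do not decide whether every base with only one zero is a Parry number. Nor do we decide whether (iii) in Theorem \ref{thm:main} still implies (i) when $L^\infty$ is replaced by $L^1$. By Theorem \ref{thm:thin}, any counterexample lies in a set of dimension zero.
\end{remark}

\section{Proofs of the Main Results}

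\subsection{Proof of Theorem \ref{thm:main}}\label{pf:main}

We begin with a splitting of the interval. The digits of $x\in[0,1)$ are $x_j=\lfloor\beta T^j(x)\rfloor$, $j\geq0$. A \emph{cylinder of rank $j$} is a non-empty set of points with a prescribed word $x_0\cdots x_{j-1}$. It is an interval $[y,y+t\beta^{-j})$ with $0<t\leq1$, on which $T^j(x)=\beta^j(x-y)$. We call the cylinder, and its word, \emph{full} if $t=1$.

Let $U_j$ be the union of the full cylinders of rank $j$, and let $\rho_j$ be its measure. For a bounded function $\psi$ put
\[
\psi^{[j]}=\chi_{U_j}\cdot(\psi\circ T^j).
\]

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item $\rho_j=\beta^{-j}N_j$, $\inf_j\rho_j>0$, and $\W^j\psi^{[j]}=\rho_j\psi$.
\item Let $d\geq1$. Suppose that $\W\psi=0$ and $\int x^i\psi=0$ for $0\leq i<d$. If $Q$ is a polynomial of degree at most $d$ whose coefficient of $x^d$ is $\alpha$, then
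\[
\int\psi^{[j]}\,(Q\circ T^k)=\begin{cases}\alpha\,\rho_j\,\beta^{d(k-j)}\int x^d\psi,&k\leq j,\\0,&k>j.\end{cases}
\]
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:KS}
There is $c>0$, depending only on $\beta$, with the following property. Let $d\in\{1,2\}$, let $Q_0,\dots,Q_{r-1}$ be real polynomials of degree at most $d$, and let $\alpha_k$ be the coefficient of $x^d$ in $Q_k$. Then
\[
\Big\|\sum_{k<r}Q_k\circ T^k\Big\|_{L^1}\geq c\Big(\sum_{k<r}\alpha_k^2\Big)^{1/2},\qquad\Big\|\sum_{k<r}\alpha_kT^k\Big\|_{L^\infty}\geq c\sum_{k<r}|\alpha_k|.
\]
\end{lemma}

Both lemmas hold for every base, and are proved in Appendix \ref{app:split}. We also need two classical results.
\begin{itemize}
\item (Pisot \cite{Pi}.) If $\xi>0$ and the distances from $\xi\beta^r$ to the nearest integer are square summable, then $\beta$ is a Pisot number.
\item (Bertrand \cite{Be}, Schmidt \cite{Sc}.) Every Pisot number is a Parry number.
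\end{itemize}

\subsubsection*{Step 1: (i) implies all the other statements}

By Lemma \ref{lem:V}, $\|L^kw\|_{BV}\leq C\lambda_*^k\|w\|_{BV}$ for $w\in V_0$. Taking $w=1-u$ gives (vi). Inserting $F=\int F+JF'$ in \eqref{key} gives
\begin{equation}\label{first}
\Big\|\W^rF-u\int F\Big\|_{BV}\leq C\beta^{-r}\big(\|F\|_{L^1}+\|F'\|_{L^1}\big)
\end{equation}
for absolutely continuous $F$. Since such functions are dense in $L^1$ and $\W$ is a contraction, $\|\W^rf\|_{L^1}\to0$ for every $f\in L^1$ with integral zero.

Let $w_0=\mu(u)\sum_{k\geq0}L^kh\in V_0$ and $v=Ju+w_0$, as in \eqref{v}. This function is piecewise affine, and Lemma \ref{lem:key} gives $Lv=Ju+\mu(u)h+Lw_0=v$. Given $F$, put
\[
\Delta=F(1)-F(0),\qquad f=F'-\Delta u,\qquad w_F=(1-u)\int F-\Delta w_0\in V_0.
\]
Then $\int f=0$ and $F-u\int F-\Delta v=w_F+Jf$. Applying $L^r$, we obtain
\begin{equation}\label{rem}
\beta^r\Rem_rF=L^rw_F+J\W^rf+\sum_{k<r}\mu(\W^kf)\,L^{r-1-k}h.
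\end{equation}
The first two terms tend to zero in $BV$. So does the third, whose norm is bounded by the convolution of a null sequence with a summable one. This proves (ii), and (ii) clearly implies (iii), (iv) and (v).

\subsubsection*{Step 2: each of (iii)--(vi) implies (i)}

It suffices to show that
\begin{enumerate}[label=(\alph*)]
\item $\beta$ is a Parry number, and
\item $\int g\,L^kh\to0$ for every real polynomial $g$.
\end{enumerate}
Indeed, polynomials separate the points of the finite dimensional space $V_0$, so (a) and (b) give $L^kh\to0$. As $h$ is cyclic, all eigenvalues of $L$ on $V_0$ then lie in the open unit disk, which is (i). We shall use Theorem \ref{thm:nonparry}, whose proof does not depend on the present one.

Under (iii) or (vi), statement (b) follows from $h=(L-\beta)(1-u)$. Under (iii), statement (a) follows from Theorem \ref{thm:nonparry}(i) with $F=1$ and $W=\C u$. Under (vi), it follows from Theorem \ref{thm:nonparry}(ii) by taking $g(x)=x$.

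For (iv) and (v), let $\Lambda$ be either integration against a real polynomial or the left limit at $1$. Put
\[
s_k=\Lambda(L^k1),\qquad\gamma_k=s_k-\beta s_{k-1}=\Lambda(L^{k-1}h),\qquad S_r=\sum_{k<r}\gamma_{r-k}T^k.
\]
By \eqref{key} and \eqref{dual},
\begin{equation}\label{test}
\Lambda(L^rJf)=\int fS_r+\mathcal O(\|f\|_{L^1}).
\end{equation}
Note also that if $(\gamma_k)$ is bounded, then $\xi=\lim\beta^{-r}s_r$ exists and
\begin{equation}\label{tail}
s_r-\xi\beta^r=-\sum_{i\geq1}\beta^{-i}\gamma_{r+i}.
\end{equation}

Assume (v), and let $\Lambda$ be integration against a polynomial. Since $\int Jf=0$, the left side of \eqref{test} is bounded in $r$ for each $f\in L^1$. By uniform boundedness, $\sup_r\|S_r\|_{L^\infty}<\infty$. Lemma \ref{lem:KS} gives $\sum|\gamma_k|<\infty$, hence (b). For $\Lambda=\mu$, formula \eqref{tail} shows that $\sum\beta^r|\int T^r(x)\dd x-\xi|<\infty$. Theorem \ref{thm:nonparry}(ii) now gives (a).

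Assume (iv). For both kinds of $\Lambda$, the left side of \eqref{test} is bounded in $r$ for each continuous $f$. Hence $\sup_r\|S_r\|_{L^1}<\infty$, and Lemma \ref{lem:KS} gives $\sum\gamma_k^2<\infty$. This proves (b). When $\Lambda$ is the left limit at $1$, the numbers $s_r=N_r$ are integers, and $\xi=\lim\rho_r>0$ by Lemma \ref{lem:lift}. By \eqref{tail}, the sequence $N_r-\xi\beta^r$ is square summable. Thus $\beta$ is a Pisot number, and (a) follows. \qed

\subsection{Proof of Theorem \ref{thm:order}}\label{pf:order}

We prove the lower bounds in $L^1$. We prove the upper bounds in $BV$ when $s\geq1$, and in $L^\infty$ when $s<1$. Recall that $\lambda_*=\beta^{1-\sigma}$.

\subsubsection*{Step 1: upper bounds}

For $0\leq\alpha\leq1$ we have
\begin{equation}\label{holder}
\Big\|\W^kG-u\int G\Big\|_{L^\infty}\leq C\beta^{-\alpha k}\|G\|_{C^\alpha}.
\end{equation}
To see this, let $\|G\|_{C^\alpha}\leq1$, and let $G_1$ be the piecewise linear interpolant of $G$ on a uniform grid of mesh comparable to $\beta^{-k}$. Then $\|G-G_1\|_{L^\infty}\leq C\beta^{-\alpha k}$ and $\|G_1'\|_{L^\infty}\leq C\beta^{(1-\alpha)k}$. Apply \eqref{first} to $G_1$. To $G-G_1$ apply the bound $\|\W^k\|_{L^\infty\to L^\infty}\leq\|u\|_{L^\infty}/C_0$, which follows from positivity and $1\leq u/C_0$.

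Estimate \eqref{holder} settles the case $s<1$. If $s=1+\alpha\in[1,2]$, we use it with $G=F'$ in \eqref{rem} and find
\[
\beta^r\|\Rem_rF\|_{BV}\leq C\|F\|_{C^s}\Big(\lambda_*^r+\beta^{-\alpha r}+\sum_{k<r}\beta^{-\alpha k}\lambda_*^{r-1-k}\Big).
\]
So the error is $\mathcal O(\beta^{-r\min\{s,\sigma\}})$ if $s\neq\sigma$, and $\mathcal O(r\beta^{-r\sigma})$ if $s=\sigma$. For $s>2$ we use the bound for $s=2$. This gives the required upper bound except when $\sigma=2\leq s$, where so far we only have $\mathcal O(r\beta^{-2r})$.

\subsubsection*{Step 2: lower bounds}

Since $1-u$ is cyclic in $V_0$,
\begin{equation}\label{low1}
\|\Rem_r1\|_{L^1}=\beta^{-r}\|L^r(1-u)\|_{L^1}\geq c\beta^{-\sigma r}.
\end{equation}
In particular, the remaining lower bounds need only be proved for large $r$.

Following \cite[Section 2.2]{CHS}, take a non-zero $g\geq0$ in $C_0^\infty((0,b_1))$ and put $\psi(x)=g(\beta x)-g(\beta x-a_0)$. Then $\psi\in C_0^\infty((0,1))$ and
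\[
\W\psi=0,\qquad\int\psi=0,\qquad\mu(\psi)=-a_0\beta^{-2}\int g\neq0.
\]
The functions $\psi^{[j]}$ are smooth, vanish at $0$ and $1$, and obey $\|\psi^{[j]}\|_{C^s}\leq C\beta^{sj}$. By Lemma \ref{lem:lift}, $\Rem_r\psi^{[r]}=\rho_r\psi$. This gives the lower bound $c\beta^{-sr}$. Together with \eqref{low1}, it proves the lower bound whenever $\theta_r\equiv1$.

Now let $s=\sigma<2$ and $\alpha=s-1\in(0,1)$. Choose a root $\lambda$ of $p$ with $|\lambda|=\lambda_*=\beta^{-\alpha}$, and set
\[
f=\sum_{j<r}\lambda^j\rho_j^{-1}\psi^{[j]},\qquad F=Jf.
\]
We have $\|F\|_{C^s}\leq C$, because $f$ is bounded uniformly in $r$ and
\[
|f(x)-f(y)|\leq C\sum_j\beta^{-\alpha j}\min\{1,\beta^j|x-y|\}\leq C|x-y|^\alpha.
\]
Here $\Delta=0$, $w_F=0$ and $\W^rf=0$, so only the last term of \eqref{rem} remains. As $h$ is cyclic, there is a linear functional $\Lambda$ on $V_0$ with $\Lambda L=\lambda\Lambda$ and $\Lambda(h)=1$. Lemma \ref{lem:lift}(ii) with $d=1$ gives
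\[
\Lambda(\beta^r\Rem_rF)=\lambda^{r-1}\mu(\psi)\sum_{j<r}\sum_{k\leq j}(\lambda/\beta)^{j-k}=\frac{\lambda^{r-1}\mu(\psi)}{1-\lambda/\beta}\sum_{j<r}\big(1-(\lambda/\beta)^{j+1}\big).
\]
The modulus of the right side is at least $cr\lambda_*^r$, as required.

\subsubsection*{Step 3: the case $\sigma=2\leq s$}

By Lemma \ref{lem:V} we are in example (i) or (ii) of Section \ref{sec:ex}. Thus $V_0=\C h$ and $Lh=\lambda h$, where $\lambda=\omega/\beta$ with $\omega=-1$ or $\omega=1$ respectively. From \eqref{rem} and \eqref{holder},
\begin{equation}\label{quad}
\beta^r\Rem_rF=\lambda^{r-1}A_r(F)\,h+\mathcal O\big(\beta^{-r}\|F\|_{C^2}\big),\qquad A_r(F)=\sum_{k<r}\omega^k\mu(L^kf),
\end{equation}
where the error is measured in $BV$.

We have $f=\Delta(1-u)+JF''$, and $\mu(JG)=\frac12\int t(1-t)G(t)\dd t$ for $G\in L^1$. Hence \eqref{key} gives
\[
\mu(L^kf)=\Delta\lambda^k\mu(1-u)+\frac12\int t(1-t)\,\W^kF''+\mu(h)\sum_{i<k}\lambda^{k-1-i}\mu(\W^iF'').
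\]
Multiply by $\omega^k$ and sum over $k<r$, using $\omega^k\lambda^{k-1-i}=\omega^{i+1}\beta^{-(k-1-i)}$. The result is
\begin{equation}\label{Ar}
A_r(F)=\sum_{k<r}\omega^k\int Q\,\W^kF''+\mathcal O(\|F\|_{C^2}),\qquad Q(t)=\frac{t(1-t)}2+\frac{\omega\mu(h)}{1-\beta^{-1}}\,t.
\end{equation}

Let $\kappa=\int Qu$. When $\omega=1$ we can compute this number. With $b=b_1=1-1/\beta$ we have
\[
\mu(h)=-\frac{b(1-b)}2,\qquad Q(t)=\frac{t(b-t)}2,\qquad u=C_0\Big(1+\frac{1-b}b\chi_b\Big).
\]
Therefore
\[
\kappa=\frac{C_0}2\Big(\frac b2-\frac13+\frac{(1-b)b^2}6\Big)=\frac{C_0}{12}(2-b)(b^2+b-1).
\]
This vanishes exactly when $\beta=(3+\sqrt5)/2$, that is, when $a=3$.

If $s>2$, then \eqref{holder} and \eqref{Ar} yield
\begin{equation}\label{Ar2}
A_r(F)=\kappa\Big(\int F''\Big)\sum_{k<r}\omega^k+\mathcal O(\|F\|_{C^s}).
\end{equation}
For $\omega=1$ and $a\geq4$, the choice $F(x)=x^2$ gives $|A_r(F)|\asymp r$ for large $r$. With Step 1, this proves the theorem for these bases and all $s\geq2$.

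For the other bases, $\kappa\sum_{k<r}\omega^k$ is bounded, so \eqref{Ar2} proves the theorem when $s>2$. Let $s=2$. The function $F''$ is an arbitrary continuous function, and the main term in \eqref{Ar} is $\int F''\,\Sigma_r$ with $\Sigma_r=\sum_{k<r}\omega^kQ\circ T^k$. It therefore remains to show that $\|\Sigma_r\|_{L^1}\asymp\sqrt r$.

The lower bound is Lemma \ref{lem:KS} with $d=2$. For the upper bound put $\tilde Q=Q-\kappa$. By approximation in $L^1$, estimate \eqref{first} implies $\|\W^lG-u\int G\|_{L^1}\leq C\beta^{-l}\|G\|_{BV}$ for $G\in BV$. Since $\int\tilde Qu=0$,
\[
\Big|\int(\tilde Q\circ T^k)(\tilde Q\circ T^{k+l})\,u\Big|=\Big|\int\tilde Q\,\W^l(\tilde Qu)\Big|\leq C\beta^{-l}.
\]
Hence $\int\big(\sum_{k<r}\omega^k\tilde Q\circ T^k\big)^2u\leq Cr$. As $u\geq C_0$ and $\kappa\sum_{k<r}\omega^k$ is bounded, we conclude that $\|\Sigma_r\|_{L^1}\leq C\sqrt r$. \qed

\subsection{Proof of Theorem \ref{thm:nonparry}}\label{pf:nonparry}

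If $\beta$ is not a Parry number, the $b_j$ with $j\geq1$ are distinct points of $(0,1)$.

\smallskip
\noindent\emph{Proof of (i).}
By Lemma \ref{lem:key} and the identity $F(1)=\int F+\mu(F')$, the function $LF-F(1)\chi_{b_1}$ is absolutely continuous, with derivative $\W F'$. Induction and \eqref{Lchi} give
\[
L^rF=F_r+\sum_{j=1}^re_{r-j}\chi_{b_j},
\]
where $F_r$ is absolutely continuous, $F_r'=\W^rF'$ and $e_r=F_r(1)$. If all $e_r$ were zero, we would have $\beta^r|\int F|\leq\|F_r\|_{L^\infty}\leq\|F'\|_{L^1}$ for all $r$, contrary to $\int F\neq0$. Let $k$ be the least index with $e_k\neq0$, and put $e_i=0$ for $i<0$.

By the Hahn--Banach theorem, the jump $G\mapsto G(b_j-)-G(b_j+)$ extends from $BV$ to a functional $\Lambda_j$ on $L^\infty$ of norm at most $2$. Let $d=\dim W$. For every $r>k$,
\[
\big(\Lambda_{r-k+j}(L^{r+i}F)\big)_{0\leq i,j\leq d}=(e_{k+i-j})_{0\leq i,j\leq d}.
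\]
This matrix is triangular, invertible and independent of $r$. If $\operatorname{dist}_{L^\infty}(L^rF,W)$ tended to zero, it would be a limit of matrices of rank at most $d$, which is impossible. \qed

\smallskip
For part (ii) we need a lemma, which is proved in Appendix \ref{app:pairs}.

\begin{lemma}\label{lem:pairs}
Suppose that $\beta$ is not a Parry number. There is $c>0$ such that for every $\nu\geq1$ one can find $j,j'\geq\nu$ with $|b_j-b_{j'}|\geq c$ and $a_{j-k}=a_{j'-k}$ for $1\leq k\leq\nu$.
\end{lemma}

\noindent\emph{Proof of (ii).}
We have $\int T^r(x)\dd x=\mu(\W^r1)$. For a Parry number this is an exponential polynomial, by Lemma \ref{lem:V}.

Conversely, suppose that $E$ exists but $\beta$ is not a Parry number. By \eqref{renewal}, near $z=0$,
\[
M(z):=\sum_{r\geq0}\mu(L^r1)z^r=\frac1{2\phi_\beta(z)}\sum_{j\geq0}b_j^2z^j.
\]
The series defining $M$ converges for $|z|<\beta^{-1}$. By assumption, $M$ is a rational function plus a series with absolutely summable coefficients. Thus there is a polynomial $q(z)=\sum_{i=0}^Dq_iz^i$ with $q_0=1$ such that
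\[
K(z)=q(z)M(z)=\sum_{i\geq0}K_iz^i,\qquad\sum_i|K_i|<\infty.
\]
Choose $q$ of least degree. Then
\begin{equation}\label{qnz}
q(\beta^{-2})\neq0.
\end{equation}
Otherwise $K(\beta^{-2})=0$. The coefficients of $K(z)/(1-\beta^2z)$ would then be $-\sum_{l>i}K_l\beta^{2(i-l)}$, which are absolutely summable, and we could lower the degree of $q$.

Comparing coefficients in $\frac12q(z)\sum b_j^2z^j=K(z)\phi_\beta(z)$ gives
\begin{equation}\label{coef}
\frac12\sum_{i=0}^Dq_ib_{j-i}^2=K_j-\sum_{i=0}^{j-1}K_ia_{j-1-i},\qquad j\geq D.
\end{equation}
Take the pairs $j,j'$ of Lemma \ref{lem:pairs} and let $\nu\to\infty$. Along a subsequence, for each fixed $k$,
\[
b_{j-k}\to y_k,\qquad b_{j'-k}\to y_k'\quad(k\geq0),\qquad a_{j-k},\,a_{j'-k}\to d_k\quad(k\geq1).
\]
Here $d_k\in\{0,\dots,a_0\}$, $y_{k-1}=\beta y_k-d_k$ and $y_{k-1}'=\beta y_k'-d_k$. Therefore $y_k-y_k'=\beta^{-k}\delta$, with $\delta\neq0$. Dominated convergence in \eqref{coef} yields
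\begin{equation}\label{limit}
\frac12\sum_{i=0}^Dq_iy_{k+i}^2=-\sum_{i\geq0}K_id_{k+1+i}=\frac12\sum_{i=0}^Dq_i(y_{k+i}')^2,\qquad k\geq0.
\end{equation}

Subtracting the outer expressions and dividing by $\beta^{-k}\delta$, we get
\[
\sum_{i=0}^Dq_i\beta^{-i}(y_{k+i}+y_{k+i}')=0.
\]
Since $2d_k=\beta(y_k+y_k')-(y_{k-1}+y_{k-1}')$, the digits $d_k$ satisfy the same linear recurrence. They take finitely many values, so they are eventually periodic, say with period $P$.

Let $(\tilde d_k)_{k\in\mathbb Z}$ be the periodic sequence which agrees with $d_k$ for large $k$. Put $\pi_k=\sum_{i\geq0}\beta^{-i-1}\tilde d_{k-i}$. This sequence has period $P$ and obeys $\pi_{k-1}=\beta\pi_k-\tilde d_k$. Hence, for large $k$,
\[
y_k=\pi_k+\varepsilon\beta^{-k},\qquad y_k'=\pi_k+\varepsilon'\beta^{-k},\qquad\varepsilon-\varepsilon'=\delta.
\]
By symmetry we may assume that $\varepsilon\neq0$. Let $k$ run through the large multiples of $P$. The middle expression in \eqref{limit} is then constant. The left one is a fixed quadratic polynomial in $\beta^{-k}$, whose leading coefficient is $\frac12\varepsilon^2q(\beta^{-2})$. This contradicts \eqref{qnz}. \qed

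\subsection{Proof of Theorem \ref{thm:thin}}\label{pf:thin}

\noindent\emph{Proof of (i).}
Fix an integer $A\geq2$. Let $\mathcal F$ be the family of power series $\phi=1+\sum_{k\geq1}\phi_kz^k$ with integer coefficients $|\phi_k|\leq A$ and without zeros in the annulus $1-1/A<|z|<1$. Below, constants depend only on $A$. We claim that, for large $N$,
\begin{equation}\label{count}
\#\{(\phi_1,\dots,\phi_N):\phi\in\mathcal F\}\leq\exp(C\ln^4N).
\end{equation}

Let us first see that this suffices. The set $\mathcal E$ is the union over $A$ of the sets $\{\beta\in[1+1/A,A]:\phi_\beta\in\mathcal F\}$. Suppose that two bases $\beta,\tilde\beta$ in one of these sets have the same digits $a_0,\dots,a_{N-1}$. We have $\phi_\beta(1/\beta)=\phi_{\tilde\beta}(1/\tilde\beta)=0$, and the derivative of $\phi_\beta$ is at most $-1$ on $[0,1)$. Hence
\[
|1/\beta-1/\tilde\beta|\leq|\phi_\beta(1/\tilde\beta)|=|\phi_\beta(1/\tilde\beta)-\phi_{\tilde\beta}(1/\tilde\beta)|\leq C(1+1/A)^{-N}.
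\]
Choosing $N\asymp\ln\delta^{-1}$ in \eqref{count} gives the covering.

To prove \eqref{count}, put $t=e^{-1/N}$. Let $X_l(\phi)$, $1\leq l\leq2N$, be the $l$-th Fourier coefficient of $\theta\mapsto\ln|\phi(te^{i\theta})|$. We show that different initial segments give well separated vectors $X(\phi)$, and that there is little room for such vectors.

\subsubsection*{Step 1: separation}

By Hurwitz's theorem, $\mathcal F$ is compact for locally uniform convergence. Fix $1-1/A<R_1<R<R_2<1$. Then $c\leq|\phi|\leq C$ on $R_1\leq|z|\leq R_2$, uniformly in $\phi\in\mathcal F$.

Suppose that $\phi,\tilde\phi\in\mathcal F$ first differ in the coefficient of $z^k$. Write $\tilde\phi/\phi=1+z^kH$, with Laurent expansion $H=\sum_jH_jz^j$ in the annulus. The power series $H\phi$ has integer coefficients bounded by $2A$, and a non-zero constant term. Consequently $|H|\leq C$ on $R_1\leq|z|\leq R_2$, and the mean of $|H|^2$ over $|z|=R$ is at least $c$.

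By Cauchy's estimates, $|H_j|R^j$ decays exponentially in $|j|$, uniformly in $\phi$ and $\tilde\phi$. Parseval's identity thus provides constants $I$ and $c_1>0$ such that $|H_j|\geq c_1$ for some $|j|\leq I$. Fix such a $j$ and let $l=k+j$.

If $k$ is large, then $|z^kH|\leq1/2$ on $|z|=R$. So $\tilde\phi/\phi$ has winding number zero, and it has a holomorphic logarithm $Y=\sum_mY_mz^m$ on the whole annulus $1-1/A<|z|<1$. We choose it so that $Y=z^kH+\mathcal O(R^{2k})$ on $|z|=R$. Then
\[
Y_l=H_j+\mathcal O(R^k),\qquad Y_{-l}=\mathcal O(R^{2k}).
\]
For $I<k\leq N$ and $N$ large we have $1\leq l\leq2N$, $e^{-2}\leq t^l\leq1$, and
\[
X_l(\tilde\phi)-X_l(\phi)=\tfrac12\big(Y_lt^l+\overline{Y_{-l}}\,t^{-l}\big).
\]
Hence there are constants $k_0$ and $c_2>0$ such that
\begin{equation}\label{sep}
\max_{1\leq l\leq2N}|X_l(\tilde\phi)-X_l(\phi)|\geq c_2\qquad\text{whenever }k_0\leq k\leq N.
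\end{equation}

\subsubsection*{Step 2: covering}

We use Maurey's sampling argument \cite{Ps}. On $|z|=t$ we have $\ln|\phi|\leq\ln(2AN)$, and the mean of $\ln|\phi|$ is non-negative by Jensen's formula. So the mean of $\big|\ln|\phi|\big|$ is at most $B=2\ln(2AN)$. There is therefore a random pair $(\epsilon,\Theta)\in\{0,\pm1\}\times[0,2\pi)$ with
\[
X_l(\phi)=B\,\mathbb E\big(\epsilon e^{-il\Theta}\big),\qquad1\leq l\leq2N.
\]
Round $\Theta$ down to a multiple of $2\pi/N^2$. This changes each coordinate by at most $4\pi B/N$, which is less than $c_2/8$ for large $N$.

Now replace the expectation by the average of $m$ independent samples. By Hoeffding's inequality, a given real or imaginary part changes by more than $c_2/8$ with probability at most $2\exp(-mc_2^2/(128B^2))$. There are $4N$ such parts. If $m=\lceil CB^2\ln N\rceil$ with $C$ large, then some sample average is at distance less than $c_2/2$ from $X(\phi)$ in the maximum norm.

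There are at most $(3N^2)^m$ possible averages. By \eqref{sep}, two series with the same coefficients of index less than $k_0$ and the same approximating average agree up to index $N$. The left side of \eqref{count} is thus at most $(2A+1)^{k_0}(3N^2)^m\leq\exp(C\ln^4N)$. \qed

\smallskip
\noindent\emph{Proof of (ii).}
Suppose that the upper limit is at most $\beta^{-1}$. Then the $L^1$-valued function $\sum_rz^rL^r1$ extends meromorphically to the unit disk, with finitely many poles. By \eqref{renewal} it equals $\Psi(z)/\phi_\beta(z)$, where $\Psi(z)=\sum_jz^j\chi_{b_j}$. For $|z|<1$ this series converges in $BV$ and has left limit $1$ at $x=1$, so $\Psi(z)\neq0$. Every zero of $\phi_\beta$ in the disk is therefore a pole, and $\beta\in\mathcal E$. \qed

\appendix

\section{The invariant subspace}\label{app:V}

We prove Lemma \ref{lem:V}; for finite expansions most of it is contained in \cite{CHS}.

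By \eqref{Lchi}, the space $V$ is invariant and $p_j(L)1=\chi_{b_j}$. Hence $q\mapsto q(L)1$ maps $\C[z]$ onto $V$ and sends $p$ to zero. Since $\dim V=n=\deg p$, it identifies $V$ with $\C[z]/(p)$, and $L$ with multiplication by $z$.

We have $\int q(L)1=q(\beta)$. So $p(\beta)=0$, and $V_0$ corresponds to the multiples of $z-\beta$. Thus $h=(L-\beta)1$ is cyclic in $V_0$, and the characteristic polynomial on $V_0$ is $p(z)/(z-\beta)$. The vector $1-u\in V_0$ is cyclic because $h=(L-\beta)(1-u)$.

If $b_n=0$, then $p(0)=-a_{n-1}=-\beta b_{n-1}$. If $b_n=b_m$, then $p(0)=a_{m-1}-a_{n-1}=\beta(b_{m-1}-b_{n-1})$. In both cases $p(0)\neq0$, which gives invertibility and proves (i).

Let $\beta$ be Parry--Pisot. A non-constant monic integer factor of $p$ which does not vanish at $\beta$ would have a non-zero integer constant term of modulus less than $1$. So $p$ is irreducible, and its roots are simple. Finally,
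\[
\beta\lambda_*^{n-1}\geq|p(0)|\geq1.
\]
Hence $\lambda_*\geq1/\beta$, with equality exactly when $n=2$ and $|p(0)|=1$. These are the two families in (ii). \qed

\section{Splitting the interval into cylinders}\label{app:split}

If a word $w$ is full and has length $j$, then $T^j$ maps the cylinder of $ww'$ affinely onto the cylinder of $w'$. In particular,
\begin{equation}\label{concat}
\text{for full $w$, the word $ww'$ is full if and only if $w'$ is full.}
\end{equation}
The one-letter word $0$ is full.

\subsection{Proof of Lemma \ref{lem:lift}}

The function $L^j1$ is the sum of the characteristic functions of the images under $T^j$ of the cylinders of rank $j$. Taking the left limit at $1$, we see that $N_j$ counts the full ones. Thus $\rho_j=\beta^{-j}N_j$ and $\W^j\psi^{[j]}=\rho_j\psi$.

By \eqref{concat}, $\rho_{j+1}\geq\rho_j/\beta$. Choose $i_0$ with $\sum_{i>i_0}\beta^{-i}\leq1/2$. Integrating \eqref{renewal} gives
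\[
1=\sum_{i=0}^j\rho_{j-i}\beta^{-i}b_i\leq(i_0+1)\rho_j+\tfrac12,
\]
which proves (i).

For $k>j$ we have $\W^k\psi^{[j]}=0$, and the integral in (ii) vanishes by \eqref{dual}. For $k\leq j$, on each full cylinder of rank $j$ we have $T^k(x)=y+\beta^{k-j}T^j(x)$ with a constant $y$. This cylinder contributes
\[
\beta^{-j}\int\psi(t)\,Q(y+\beta^{k-j}t)\dd t=\beta^{-j}\alpha\beta^{d(k-j)}\int t^d\psi(t)\dd t.
\]
Summing over the $N_j$ full cylinders proves (ii). \qed

\subsection{Proof of Lemma \ref{lem:KS}}

Let $\ell\geq2$ satisfy $\beta^{-1}+\beta^{-\ell}\leq1$. The words $0^\ell$ and $10^{\ell-1}$ are then full. Their cylinders are $[0,\beta^{-\ell})$ and $[\beta^{-1},\beta^{-1}+\beta^{-\ell})$. Let $\eta_\ell$ be $-1$ on the first, $+1$ on the second, and zero elsewhere. Then $\W\eta_\ell=0$, $\int\eta_\ell=0$, and
\begin{equation}\label{moments}
\int x\,\eta_\ell=\beta^{-\ell-1},\qquad\int x^2\eta_\ell=\beta^{-\ell-2}+\beta^{-2\ell-1}.
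\end{equation}

Put $\xi_j=\eta_\ell^{[j]}$ and $\tau_j(x)=x-\beta^{-j-1}\xi_j(x)$. For each full word $w$ of length $j$, the map $\tau_j$ exchanges the full cylinders of $w0^\ell$ and $w10^{\ell-1}$ by translation. It fixes all other points. So it preserves Lebesgue measure, changes no digit other than $x_j$, and satisfies $\xi_j\circ\tau_j=-\xi_j$.

Moreover, $\xi_i\circ\tau_j=\xi_i$ if $|i-j|\geq\ell$. For $i\leq j-\ell$ this holds because $\xi_i$ depends only on the digits before $x_j$. For $i\geq j+\ell$ it follows from \eqref{concat}.

Let $S=\sum_{k<r}Q_k\circ T^k$. Let $Z\subset\{0,\dots,r-1\}$ lie in one residue class modulo $\ell$, and take real $t_j$ with $\sum_{j\in Z}t_j^2\leq1$. We test $S$ against a product of Salem--Zygmund type \cite{SZ},
\[
\Pi=\operatorname{Im}\prod_{j\in Z}(1+it_j\xi_j),\qquad|\Pi|\leq e^{1/2}.
\]
It equals $\sum_{j\in Z}t_j\xi_j$ plus a linear combination of products of at least three distinct $\xi_j$.

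Each such product is orthogonal to $S$. Indeed, $T^k(x)=\sum_{j\geq k}x_j\beta^{k-j-1}$, so $S$ is a uniformly convergent series of monomials which involve at most two digits each. Given a monomial, one of the three or more maps $\tau_j$ leaves it unchanged and reverses the sign of the product.

Therefore $\big|\sum_{j\in Z}t_j\int S\xi_j\big|=\big|\int S\Pi\big|\leq e^{1/2}\|S\|_{L^1}$. Optimizing over the $t_j$ and summing over the residue classes, we obtain
\begin{equation}\label{bessel}
\sum_{j<r}\Big|\int S\,\eta_\ell^{[j]}\Big|^2\leq e\,\ell\,\|S\|_{L^1}^2.
\end{equation}

Take $\psi=\eta_\ell$ if $d=1$, and $\psi=\eta_\ell-\beta\eta_{\ell+1}$ if $d=2$. By \eqref{moments}, $\psi$ satisfies the hypotheses of Lemma \ref{lem:lift}(ii), and $\int x^d\psi\neq0$. Hence
\[
\int S\,\psi^{[j]}=\rho_j\,e_j\int x^d\psi,\qquad e_j:=\sum_{k\leq j}\alpha_k\beta^{d(k-j)},
\]
where $\alpha_k=0$ for $k\geq r$. By \eqref{bessel} for $\ell$ and $\ell+1$, and since $\inf\rho_j>0$, we get $\sum_{j<r}e_j^2\leq C\|S\|_{L^1}^2$. The first inequality of the lemma follows from $\alpha_j=e_j-\beta^{-d}e_{j-1}$, with $e_{-1}=0$.

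For the second inequality, define $e_j$ with $d=1$ and let $S=\sum_{k<r}\alpha_kT^k=\beta^{-1}\sum_{j\geq0}e_jx_j$. Let $Z$ be any finite set of indices which are congruent modulo $\ell$. By concatenating the full words $0$ and $10^{\ell-1}$ and taking the left endpoint of the cylinder, we find a point whose digits are $1$ on $Z$ and $0$ elsewhere. Since $S$ is right continuous on $[0,1)$, it follows that $|\sum_{j\in Z}e_j|\leq\beta\|S\|_{L^\infty}$. Splitting the indices according to residue and sign gives $\sum_j|e_j|\leq2\ell\beta\|S\|_{L^\infty}$. Finally, $\sum_k|\alpha_k|\leq2\sum_j|e_j|$. \qed

\section{Proof of Lemma \ref{lem:pairs}}\label{app:pairs}

Let $b_*=\inf_jb_j$, and suppose first that $b_*>0$. By the pigeonhole principle there are $i\neq i'$ with $a_{i+k}=a_{i'+k}$ for $0\leq k<\nu$. As $b_i\neq b_{i'}$, there is a first $k\geq\nu$ for which these digits differ, say $a_{i+k}>a_{i'+k}$. With $j=i+k$ and $j'=i'+k$ we have
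\[
\beta(b_j-b_{j'})\geq1+b_{j+1}-b_{j'+1}\geq b_*.
\]

Now suppose that $b_*=0$. Choose $i$ with $0<b_i<\beta^{-\nu-2}$, and let $j>i$ be the first index with $b_j\geq1/\beta$. Then $a_i=\dots=a_{j-1}=0$ and $j-i\geq\nu+2$. With $j'=j-1$, the required digits are all zero, and
\[
b_j-b_{j'}=(1-1/\beta)\,b_j\geq(\beta-1)/\beta^2.
\]
\qed

\end{document}
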